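\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\I}{\mathrm{i}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\mff}{\mathfrak{f}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of the exact formulas for half-flat ASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ortmann, Quastel and Remenik expressed the moments and the $\tau$-Laplace transform of the exponentiated height function of ASEP with half-flat initial data as sums of contour integrals. We give a short proof of both formulas. It uses no nested contours, and it replaces the residue expansion over partitions by one factorization of Fredholm determinants. The same factorization shows that the series for the Laplace transform converges for every $\tau\in(0,1)$. Dimitrov and Murthy, who found the original convergence argument incomplete, had obtained this for small $\tau$.
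\end{abstract}

\maketitle

\section{Introduction}

In the asymmetric simple exclusion process (ASEP), each site of $\zz$ holds at most one particle. A particle moves to its right neighbor at rate $p$ and to its left neighbor at rate $q=1-p$, provided that site is vacant. We fix $0<p<q$, set $\tau=p/q$, and let $\eta_t(x)\in\{0,1\}$ be the occupation of $x$ at time $t$. Throughout, the process starts from the \emph{half-flat} configuration $\eta_0(x)=\mathbf 1_{x\in2\zz_{>0}}$. Its height function is then
\[
h(t,x)=2N_x(t)-x,\qquad\text{where}\quad N_x(t)=\sum_{y\le x}\eta_t(y).
\]

For step initial data, the law of $N_x(t)$ is described by Fredholm determinants \cite{TW,BCS}. The half-flat case is harder, because its formulas contain a product over pairs of variables which is not absorbed in a determinant. Lee \cite{Lee} found a first formula for the distribution. Ortmann, Quastel and Remenik \cite{OQR} then obtained the moments and the $\tau$-Laplace transform of $\tau^{N_x(t)}$ in a form parallel to the replica formulas of Le Doussal and Calabrese \cite{LDC}. These results underlie the Pfaffian formula for flat ASEP \cite{OQR2} and the Airy$_{2\to1}$ asymptotics of Dimitrov and Murthy \cite{DM}. Our purpose is to give a simpler proof of them.

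\emph{All contour integrals carry a factor $1/(2\pi\I)$ for each variable.} We write $(a;\tau)_n=\prod_{j=0}^{n-1}(1-a\tau^j)$ for $0\le n\le\infty$, $m_\tau!=(\tau;\tau)_m/(1-\tau)^m$ and $e_\tau(\zeta)=1/((1-\tau)\zeta;\tau)_\infty$. Let
\begin{gather*}
\xi(y)=\frac{1+\tau y}{1+y},\qquad
\varepsilon(y)=\frac p{\xi(y)}+q\xi(y)-1=(q-p)\Big(\frac1{1+y}-\frac1{1+\tau y}\Big),\\
F_{x,t}(y)=\xi(y)^xe^{t\varepsilon(y)}\frac{1+y}{1-\tau y^2},\qquad
S(u)=\frac{1-u}{1-\tau u},\qquad
B(y,y')=\frac{y-y'}{y-\tau y'}\,S(yy').
\end{gather*}
Let $C$ be the positively oriented circle $\{|\xi(y)|=\theta\}$, which shrinks to $-1$ as $\theta\to\infty$. We always take $\theta\ge3$, and so large that the closed disk bounded by $C$ lies in the annulus $\tau^{1/2}<|y|<\tau^{-1/2}$.

Our starting point is a variant of the ansatz in \cite[Theorem 1.2]{OQR} in which the sites may coincide.

\begin{thm}\label{thm:ansatz}
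For $t\ge0$ and integers $x_1\le\dots\le x_m$,
\begin{equation}\label{eq:ansatz}
\ee\Big[\prod_{a=1}^m\big(\tau^{N_{x_a}(t)}-\tau^{a-1}\big)\Big]
=\tau^{\binom m2}\int_{C^m}d\vec y\,\prod_{a<b}B(y_a,y_b)\prod_a\frac{F_{x_a,t}(y_a)}{y_a}.
\end{equation}
\end{thm}

To state the main formulas, fix $x\in\zz$ and $t\ge0$, and define
\begin{align*}
\mff(w;s)&=(1-\tau)^s\,e^{(q-p)t\left[\frac1{1+w}-\frac1{1+\tau^sw}\right]}\Big(\frac{1+\tau^sw}{1+w}\Big)^{x},\\
\mfg(w;s)&=\frac{(-w;\tau)_\infty\,(\tau^{2s}w^2;\tau)_\infty}{(-\tau^sw;\tau)_\infty\,(\tau^sw^2;\tau)_\infty},\qquad
\mfh(w,w';s,s')=\frac{(ww';\tau)_\infty\,(\tau^{s+s'}ww';\tau)_\infty}{(\tau^sww';\tau)_\infty\,(\tau^{s'}ww';\tau)_\infty},\\
I_k(\vec w;\vec s)&=\det\Big[\frac1{w_b-\tau^{s_a}w_a}\Big]_{a,b=1}^k\prod_a\mff(w_a;s_a)\mfg(w_a;s_a)\prod_{a<b}\mfh(w_a,w_b;s_a,s_b).
\end{align*}
Call a positively oriented, piecewise smooth simple closed curve $\Gamma$ \emph{admissible} if it surrounds $-1$ and $0$, lies in $|w|<\tau^{-1/2}$, and has $\tau\Gamma$ in its interior. The last condition says that the determinant has no pole on the contour when the $s_a$ are positive integers. Centered circles with radius in $(1,\tau^{-1/2})$ are admissible. Empty integrals equal $1$.

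\begin{thm}[{\cite[Theorem 1.3]{OQR}}]\label{thm:moments}
For every $m\ge0$ and every admissible $\Gamma$,
\[
\ee\big[\tau^{mN_x(t)}\big]=m_\tau!\sum_{k=0}^m\frac1{k!}\sum_{\substack{n_1,\dots,n_k\ge1\\n_1+\dots+n_k=m}}\int_{\Gamma^k}d\vec w\,I_k(\vec w;\vec n).
\]
\end{thm}

When $\operatorname{Re}s_a=\frac12$, avoiding the singularities of $I_k$ requires in addition that
\begin{equation}\label{eq:Gamma}
\Gamma\subset\{\tau^{1/2}R<|w|\le R\}\quad\text{for some }R\in(1,\tau^{-1/4}).
\end{equation}

\begin{thm}[{\cite[Theorem 1.4]{OQR}}]\label{thm:gen}
Let $\Gamma$ be admissible and satisfy \eqref{eq:Gamma}. For every $\tau\in(0,1)$ and $\zeta\in\cc\setminus\rr_{\ge0}$,
\begin{equation}\label{eq:gen}
\ee\big[e_\tau(\zeta\tau^{N_x(t)})\big]=\sum_{k=0}^\infty\frac1{k!}\int_{(\frac12+\I\rr)^k}d\vec s\int_{\Gamma^k}d\vec w\,\prod_a\frac{\pi(-\zeta)^{s_a}}{\sin(-\pi s_a)}\,I_k(\vec w;\vec s).
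\end{equation}
The series converges absolutely and locally uniformly in $\zeta$.
\end{thm}

\begin{rem}
We have corrected two misprints. First, the factors $\pi/\sin(-\pi s_a)$ are missing in \cite{OQR}, as noted in \cite{DM}. Second, the last exponent in $\mff$ is printed there as $x-1$, which gives the formulas for $N_{x-1}(t)$. For example, when $m=1$, $t=0$ and $x=2$, the printed formula gives $\int_\Gamma dw\,\frac{1+\tau w}{w(1-\tau w^2)}=1$, whereas $\tau^{N_2(0)}=\tau$.
\end{rem}

The proof in \cite{OQR} begins with a formula at distinct sites. It sums over the sites using an identity of Imamura and Sasamoto \cite{IS} and symmetrization identities from \cite{BCS}. The result is assembled into an integral over nested contours, which is expanded over partitions by a residue theorem from \cite{BCPS}. The series \eqref{eq:gen} is then treated by estimating $\mfh$ on contours that depend on $k$. Dimitrov and Murthy \cite{DM} pointed out that this does not sufficiently justify the convergence of \eqref{eq:gen}. Taking Theorem \ref{thm:moments} as given, they proved Theorem \ref{thm:gen} for small $\tau$, and left convergence for general $\tau$ open.

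We need none of these steps. Theorem \ref{thm:ansatz} gives the one-point quantities directly. Both main formulas then come from a single identity, Proposition \ref{prop:key}, which is a form of Jacobi's complementary minor identity. It exhibits the $k$th term of \eqref{eq:gen}, up to a factor independent of $k$, as the $k$th Taylor coefficient of an entire function. No estimate on $\mfh$ is required. The only outside results we use are classical identities, stated where they are needed.

Several ideas come from earlier work. The observable in \eqref{eq:ansatz} is a duality function of Borodin and Corwin \cite{BCdyn}, who treat distinct sites; for step data, moment formulas at coinciding sites are available through vertex models \cite{BP}. Checking an integral against a free equation with a boundary condition is the method of \cite{BCS}. The factor $B$ is from \cite{OQR}, and our check of the initial condition adapts the residue computation in Section 2 there. The Mellin--Barnes step originates in \cite{BC}, and the decay of Cauchy determinants is also exploited in \cite{DM}. The closest precedent for Proposition \ref{prop:key} is the resolvent factorization of Tracy and Widom \cite[Section II]{TW} for step data, where the powers and traces of a similar kernel are computed. To our knowledge, the new points are the passage to coinciding sites in Lemma \ref{lem:unique}, the use of such a factorization in the presence of a pair product, and the convergence proof.

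\medskip
\noindent\emph{Outline.} Theorems \ref{thm:ansatz}, \ref{thm:moments} and \ref{thm:gen} are proved in Sections \ref{sec:ansatz}, \ref{sec:moments} and \ref{sec:gen}, respectively.

\section{Contour integral ansatz at coinciding sites}\label{sec:ansatz}

Let $W=\{\vec x\in\zz^m:x_1\le\dots\le x_m\}$, and call $\vec x$ \emph{strict} if $x_1<\dots<x_m$. Write $\sigma(\vec x)=\sum_ax_a$, and let $e_a$ be the $a$th unit vector. Consider the following conditions on a function $u(t,\vec x)$ on $[0,\infty)\times W$, continuous in $t$:
\begin{enumerate}
\item For strict $\vec x$, $\ \partial_tu(t,\vec x)=\sum_a\big[pu(t,\vec x-e_a)+qu(t,\vec x+e_a)-u(t,\vec x)\big]$.
\item For $\vec x\in W$ with $x_{a+1}=x_a+1$, $\ pu(t,\vec x-e_{a+1})+qu(t,\vec x+e_a)=u(t,\vec x)$.
\item The function $M(t)=\sup_{\vec x\in W}\theta^{-\sigma(\vec x)}|u(t,\vec x)|$ is locally bounded.
\end{enumerate}
Every point that appears in these conditions belongs to $W$.

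\begin{lem}\label{lem:unique}
If $u$ satisfies \textup{(1)--(3)} and $u(0,\vec x)=0$ for strict $\vec x$, then $u\equiv0$.
\end{lem}

\begin{proof}
If $\vec x$ is strict, (1) gives $\theta^{-\sigma(\vec x)}|u(t,\vec x)|\le m(\theta+1)\int_0^tM(s)\,ds$. Otherwise, take the least $a$ with $x_a=x_{a+1}$. Then $\vec x-e_a\in W$, and (2) at that point reads
\[
u(t,\vec x)=(1+\tau)\,u(t,\vec x-e_a)-\tau\,u(t,\vec x-e_a-e_{a+1}).
\]
Hence $\theta^{-\sigma(\vec x)}|u(t,\vec x)|\le(2\theta^{-1}+\theta^{-2})M(t)\le\frac79M(t)$. Together the two cases give $M(t)\le m(\theta+1)\int_0^tM(s)\,ds$, so $M\equiv0$ by Gronwall's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ansatz}]
Let $u$ and $v$ be the left and right sides of \eqref{eq:ansatz}. By Lemma \ref{lem:unique}, it suffices to show that both satisfy (1)--(3) and that they agree at $t=0$.

\emph{The expectation.} Put $Z_x=\tau^{N_x}$, and let $L$ be the generator. Checking the four values of $(\eta(x),\eta(x+1))$ gives $LZ_x=pZ_{x-1}+qZ_{x+1}-Z_x$. Since $p+q=1$, the same relation holds for $Z_x-c$, for any constant $c$. A jump across the bond $(x,x+1)$ changes only $Z_x$. So for strict $\vec x$ the generator acts on the product in \eqref{eq:ansatz} one factor at a time, which gives (1).

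Condition (2) holds before taking expectations. Indeed $Z_{x+1}\in\{Z_x,\tau Z_x\}$, so with $c=\tau^{a-1}$,
\begin{multline*}
p(Z_x-c)(Z_x-\tau c)+q(Z_{x+1}-c)(Z_{x+1}-\tau c)-(Z_x-c)(Z_{x+1}-\tau c)\\
=q(Z_{x+1}-Z_x)(Z_{x+1}-\tau Z_x)=0.
\end{multline*}

For (3), all factors have modulus at most $1$, and the first vanishes unless the leftmost particle is at or to the left of $x_1$. The number of left jumps of that particle is dominated by a Poisson variable $Y$ of mean $t$. Thus
\[
|u(t,\vec x)|\le\pp(Y\ge-x_1)\le\theta^{mx_1}\ee[\theta^{mY}]\le e^{t\theta^m}\theta^{\sigma(\vec x)}.
\]

\emph{The integral.} Condition (1) follows from the definition of $\varepsilon$, and (3) from $|\xi|=\theta$ on $C$. The difference of the two sides of (2) is the integral for $\vec x-e_{a+1}$ with the extra factor
\[
p+q\xi(y_a)\xi(y_{a+1})-\xi(y_{a+1})=\frac{(p-q)(y_a-\tau y_{a+1})}{(1+y_a)(1+y_{a+1})}.
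\]
This cancels the denominator $y_a-\tau y_{a+1}$ in $B(y_a,y_{a+1})$. The integrand becomes antisymmetric in $y_a,y_{a+1}$, so the integral is zero.

\emph{The initial condition.} We have $F_{x,0}(y)=(1+\tau y)^x(1+y)^{1-x}/(1-\tau y^2)$. If $x_1\le1$, then $u(0,\vec x)=0$, and $v(0,\vec x)=0$ because there is no pole in $y_1$ inside $C$. Suppose now that $x_1\ge2$, so that $N_{x_a}(0)=\lfloor x_a/2\rfloor$. In $y_m$ the integrand is rational and $O(y_m^{-2})$ at infinity, so the $y_m$ integral is minus the sum of the residues outside $C$. The poles are at $0$, $\pm\tau^{-1/2}$, and $y_a/\tau$, $1/(\tau y_a)$ for $a<m$. They are simple for almost every $(y_1,\dots,y_{m-1})$.

We claim that the residue at $y_*\in\{y_a/\tau,1/(\tau y_a)\}$ extends holomorphically to $y_a$ inside $C$, and so integrates to zero. For such $y_a$ we have $|y_*|>\tau^{-1/2}$, which leaves two possible sources of poles.
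\begin{itemize}
\item For $b\ne a,m$, the denominator of $B(y_b,y_*)$ is $(y_b-y_a)(1-y_ay_b)$ times a power of $y_a$. It cancels against the numerator of $B(y_a,y_b)$ or $B(y_b,y_a)$.
\item The residue of $B(y_a,\cdot)$ at $y_*$ is a holomorphic function divided by $1-y_a^2$. Together with $F_{x_a,0}(y_a)$, it has a pole of order at most $x_a$ at $y_a=-1$. But $1+\tau y_*$ equals $1+y_a$ or $1+1/y_a$, so $F_{x_m,0}(y_*)$ vanishes there to order $x_m\ge x_a$.
\end{itemize}
This proves the claim.

At the remaining poles, $B(y,0)=1$ and $B(y,\pm\tau^{-1/2})=\tau^{-1}$. The residue of $F_{x_m,0}(y)/y$ at $0$ is $1$. Its residue at $1/r$, for $r=\pm\tau^{1/2}$, is $-\frac12(r^{x_m-1}+r^{x_m})$, and these two add up to $-\tau^{\lfloor x_m/2\rfloor}$. Since $\binom m2=\binom{m-1}2+m-1$, we obtain
\[
v(0,\vec x)=\big(\tau^{\lfloor x_m/2\rfloor}-\tau^{m-1}\big)\,v\big(0,(x_1,\dots,x_{m-1})\big).
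\]
By induction on $m$, $v(0,\vec x)=u(0,\vec x)$.
\end{proof}

\section{Moment formulas}\label{sec:moments}

Fix $x$, $t$ and an admissible $\Gamma$, and take $\theta$ so large that $C$ lies inside $\Gamma$. The functions
\[
\Phi_m(\vec y)=\prod_{a=1}^mF_{x,t}(y_a)\prod_{a<b}S(y_ay_b)
\]
are symmetric. Since $F_{x,t}(0)=S(0)=1$, setting one variable of $\Phi_m$ to zero gives $\Phi_{m-1}$. For $\lambda\in\cc$, write $\int_{\Sigma_\lambda}=\int_C+(\lambda-1)\int_\Gamma$. For a symmetric function $\Psi$ of $m$ variables, put
\begin{align*}
\mathcal D_m(\Psi)&=\frac1{m!}\int_{\Sigma_\lambda^m}d\vec y\,\det\Big[\frac1{y_b-\tau y_a}\Big]_{a,b=1}^m\Psi(\vec y),\\
\mathcal T_m(\Psi)&=\sum_{k=0}^m\frac{\lambda^k}{k!}\sum_{\substack{n_1,\dots,n_k\ge1\\n_1+\dots+n_k=m}}\int_{\Gamma^k}d\vec w\,\det\Big[\frac1{w_b-\tau^{n_a}w_a}\Big]_{a,b=1}^k\Psi(\vec w\circ\vec n),
\end{align*}
where $\vec w\circ\vec n$ lists the points $\tau^iw_a$ for $0\le i<n_a$ and $1\le a\le k$. Define the formal power series
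\[
D(z,\lambda)=\sum_{m\ge0}z^m\,\mathcal D_m(\Phi_m),\qquad T(z,\lambda)=\sum_{m\ge0}z^m\,\mathcal T_m(\Phi_m).
\]

The series $T$ collects the integrals in Theorem \ref{thm:moments}. To see this, note the telescoping products
\[
\prod_{0\le i<j<n}S(\tau^{i+j}w^2)=\prod_{i=0}^{n-1}\frac{1-\tau^{2i+1}w^2}{1-\tau^{n+i}w^2},\qquad
\prod_{i=0}^{n-1}\prod_{j=0}^{n'-1}S(\tau^{i+j}ww')=\mfh(w,w';n,n').
\]
The first of these, multiplied by $\prod_{i=0}^{n-1}F_{x,t}(\tau^iw)$, equals $(1-\tau)^{-n}\mff(w;n)\mfg(w;n)$. Therefore
\begin{equation}\label{eq:Tk}
T(z,\lambda)=\sum_{k\ge0}\lambda^kT_k(z),\qquad
T_k(z)=\frac1{k!}\sum_{n_1,\dots,n_k\ge1}\Big(\frac z{1-\tau}\Big)^{n_1+\dots+n_k}\int_{\Gamma^k}d\vec w\,I_k(\vec w;\vec n).
\end{equation}
The series $D$ is the one that Theorem \ref{thm:ansatz} computes.

\begin{lem}\label{lem:D1}
For all $z\in\cc$, the series $D(z,1)$ converges to $\ee\big[(z;\tau)_{N_x(t)}\big]$.
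\end{lem}

\begin{proof}
We use the identity \cite[III.(1.4)]{Mac} and the Cauchy determinant formula:
\[
\sum_{\pi\in S_m}\prod_{a<b}\frac{y_{\pi(b)}-\tau y_{\pi(a)}}{y_{\pi(b)}-y_{\pi(a)}}=m_\tau!,\qquad
\det\Big[\frac1{y_b-\tau y_a}\Big]_{a,b=1}^m=\frac{\tau^{\binom m2}}{(1-\tau)^m\prod_ay_a}\prod_{a\ne b}\frac{y_a-y_b}{y_a-\tau y_b}.
\]
Take all $x_a=x$ in \eqref{eq:ansatz} and average the integrand over permutations of the variables. The two identities give
\[
\ee\Big[\prod_{j=0}^{m-1}(\tau^{N_x(t)}-\tau^j)\Big]=(\tau;\tau)_m\,\mathcal D_m(\Phi_m)\big|_{\lambda=1}.
\]
The finite $q$-binomial theorem \cite[Section 10.2]{AAR} can be written as
\[
(z;\tau)_N=\sum_{m\ge0}\frac{z^m}{(\tau;\tau)_m}\prod_{j=0}^{m-1}(\tau^N-\tau^j).
\]
The product has modulus at most $\tau^{\binom m2}$, so we may take expectations term by term.
\end{proof}

\begin{prop}\label{prop:key}
As formal power series in $z$, $\ D(z,\lambda)=(z;\tau)_\infty\,T(z,\lambda)$.
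\end{prop}

We will use two facts about the Fredholm series $\det(I+K)=\sum_k\frac1{k!}\int\det[K(w_a,w_b)]_{a,b=1}^k\,d\vec w$ of a continuous kernel on a finite union of compact curves \cite{Fr}. It is multiplicative, and for small $z$ we have $\log\det(I-zK)=-\sum_{n\ge1}z^n\tr K^n/n$, where the trace is the integral over the diagonal.

\begin{proof}
Let $\Omega$ be the region between $C$ and $\Gamma$, with oriented boundary $\partial\Omega=\Gamma-C$. Then $0\in\Omega$. Also $\tau\overline\Omega\subset\Omega$, because $\tau\overline\Omega$ lies inside $\Gamma$ and in the disk $|y|<\tau^{1/2}$. Write $(z;\tau)_\infty=\sum_j\alpha_jz^j$. It suffices to prove, for each $m$, that
\begin{equation}\label{eq:linear}
\mathcal D_m(\Psi)=\sum_{j=0}^m\alpha_j\,\mathcal T_{m-j}\big(\Psi(\,\cdot\,,\underbrace{0,\dots,0}_j)\big)
\end{equation}
holds for $\Psi=\Phi_m$. Both sides are linear in $\Psi$ and continuous for the supremum norm on $\overline\Omega{}^m$.

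Suppose first that $\Psi(\vec y)=\prod_aG(y_a)$, with $G$ holomorphic near $\overline\Omega$. Let $A$ be the operator on $\partial\Omega$ with kernel $A(w,w')=G(w)/(w'-\tau w)$. If $\phi$ is holomorphic near $\overline\Omega$, Cauchy's formula gives $A\phi(w)=G(w)\phi(\tau w)$. This applies to $\phi=A^n(\cdot,w')$, so by induction
\[
A^n(w,w')=\frac{G(w)G(\tau w)\cdots G(\tau^{n-1}w)}{w'-\tau^nw}.
\]
On the diagonal, the only pole in $\Omega$ is at $0$. Hence $\tr A^n=G(0)^n/(1-\tau^n)$, and $\det(I-zA)=(zG(0);\tau)_\infty$. Let $\chi$ be multiplication by the indicator of $\Gamma$. For small $z$ put $K=\sum_{n\ge1}z^nA^n$, so that $(I-zA)K=zA$. Then
\begin{equation}\label{eq:factor}
I+zA(\lambda\chi-1)=(I-zA)(I+\lambda K\chi).
\end{equation}
Take determinants and expand the Fredholm series. Since $\int_{\partial\Omega}(\lambda\chi-1)\phi=\int_{\Sigma_\lambda}\phi$, we get
\[
\sum_{m\ge0}z^m\,\mathcal D_m\Big(\prod_aG(y_a)\Big)=(zG(0);\tau)_\infty\sum_{m\ge0}z^m\,\mathcal T_m\Big(\prod_aG(y_a)\Big).
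\]
Comparing coefficients of $z^m$ gives \eqref{eq:linear} in this case.

Now take $G(y)=F_{x,t}(y)\sum_{i=0}^dc_iy^i$. The coefficients of $\prod_a\sum_ic_iy_a^i$, viewed as a polynomial in $c_0,\dots,c_d$, are the monomial symmetric polynomials in $\vec y$. So \eqref{eq:linear} holds for $\Psi=P(\vec y)\prod_aF_{x,t}(y_a)$, for every symmetric polynomial $P$. Finally, $\prod_{a<b}S(y_ay_b)$ is holomorphic in the polydisk $|y_a|<\tau^{-1/2}$. It is therefore the uniform limit on $\overline\Omega{}^m$ of its Taylor polynomials, which are symmetric. This gives \eqref{eq:linear} for $\Psi=\Phi_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
We have $(z;\tau)_N/(z;\tau)_\infty=1/(z\tau^N;\tau)_\infty$, and $1/(u;\tau)_\infty=\sum_mu^m/(\tau;\tau)_m$ for $|u|<1$ \cite[Section 10.2]{AAR}. So Proposition \ref{prop:key} and Lemma \ref{lem:D1} give
\[
T(z,1)=\frac{D(z,1)}{(z;\tau)_\infty}=\sum_{m\ge0}\frac{z^m}{(\tau;\tau)_m}\,\ee\big[\tau^{mN_x(t)}\big].
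\]
Compare the coefficient of $z^m$ with that in \eqref{eq:Tk}.
\end{proof}

\section{Generating function}\label{sec:gen}

The series $D$ is easy to bound. On the unit circle, each pair of variables costs at most $2/(1+\tau)$ through $S$ and gains a factor $\tau$ from the determinant, and $2\tau/(1+\tau)<1$.

\begin{lem}\label{lem:entire}
Let $\Gamma$ be a centered circle with radius $r>1$ close enough to $1$, and let $C$ lie in $1/r<|y|<r$. Then $D(z,\lambda)$ is an entire function on $\cc^2$.
\end{lem}

\begin{proof}
Put $\rho=\tau r^2<1$, and let $y_1,\dots,y_m\in C\cup\Gamma$. Expand $1/(y_b-\tau y_a)=\sum_{j\ge0}\tau^jy_a^jy_b^{-j-1}$. By the Cauchy--Binet formula,
\[
\det\Big[\frac1{y_b-\tau y_a}\Big]=\frac1{\prod_by_b}\sum_{0\le j_1<\dots<j_m}\tau^{\sum_ij_i}\det\big[y_a^{j_i}\big]\det\big[y_b^{-j_i}\big].
\]
Each determinant on the right has modulus at most $m!\,r^{\sum_ij_i}$. So the left side has modulus at most $r^m(m!)^2\rho^{\binom m2}(1-\rho)^{-m}$.

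Next, $(1+\tau)S(u)=1+\frac{\tau-u}{1-\tau u}$, so $|S(u)|\le2/(1+\tau)$ for $|u|\le1$. By continuity, $\kappa=\rho\max_{|u|\le r^2}|S(u)|$ is less than $1$ when $r$ is close to $1$. Since $F_{x,t}$ is bounded on $C\cup\Gamma$, there is a constant $c$, independent of $m$ and $\lambda$, such that
\[
|\mathcal D_m(\Phi_m)|\le c^m(1+|\lambda|)^m\,m!\,\kappa^{\binom m2}.
\]
Thus the series defining $D$ converges locally uniformly on $\cc^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Put $z=(1-\tau)\zeta$, and let $H_k(z)$ be the $k$th term of \eqref{eq:gen}. We can write
\[
I_k(\vec w;\vec s)=(1-\tau)^{s_1+\dots+s_k}\,J_k(\vec w;\tau^{s_1},\dots,\tau^{s_k}).
\]
The function $J_k(\vec w;\vec u)$ is holomorphic near every point with $|u_a|\le\tau^{1/2}$, $\tau^{1/2}R<|w_a|\le R$ and $w_a\ne-1$ for all $a$. Indeed, at such points $|u_aw_a|<\min\{1,|w_b|\}$ and $|u_aw_aw_b|<1$ for all $a,b$. By Cauchy's theorem we may therefore assume that $\Gamma$ is a circle as in Lemma \ref{lem:entire}. Moreover,
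\[
\psi(\vec u):=\frac1{k!}\int_{\Gamma^k}d\vec w\,J_k(\vec w;\vec u)=\sum_{\vec j\in\zz_{\ge0}^k}c_{\vec j}\prod_au_a^{j_a},
\qquad\text{with}\quad\sum_{\vec j}|c_{\vec j}|\prod_a\tau^{j_a/2}<\infty.
\]
Mellin inversion of $\int_0^\infty\frac{v^{s-1}}{1+v}\,dv=\frac\pi{\sin\pi s}$ gives
\[
\int_{\frac12+\I\rr}ds\,\frac{\pi(-z)^s}{\sin(-\pi s)}=\frac z{1-z},\qquad z\in\cc\setminus\rr_{\ge0},
\]
and the integrand decays exponentially. Applying this with $z\tau^{j_a}$ in place of $z$, we obtain by Fubini's theorem
\[
H_k(z)=\sum_{\vec j}c_{\vec j}\prod_a\frac{z\tau^{j_a}}{1-z\tau^{j_a}}.
\]
This is holomorphic on $\cc\setminus\rr_{\ge0}$. For $|z|<1$, expanding the geometric series turns it into $\sum_{n_1,\dots,n_k\ge1}z^{n_1+\dots+n_k}\psi(\tau^{n_1},\dots,\tau^{n_k})$, which is $T_k(z)$ by \eqref{eq:Tk}.

By Lemma \ref{lem:entire}, $D(z,\lambda)=\sum_k\lambda^kD_k(z)$, where the $D_k$ are entire and the series converges absolutely and locally uniformly. Comparing coefficients of $\lambda^k$ in Proposition \ref{prop:key} gives $H_k(z)=D_k(z)/(z;\tau)_\infty$ for $|z|<1$, $z\notin\rr_{\ge0}$. By analytic continuation this holds on all of $\cc\setminus\rr_{\ge0}$. Hence $\sum_kH_k$ converges absolutely and locally uniformly there, and by Lemma \ref{lem:D1},
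\[
\sum_{k\ge0}H_k(z)=\frac{D(z,1)}{(z;\tau)_\infty}=\ee\Big[\frac{(z;\tau)_{N_x(t)}}{(z;\tau)_\infty}\Big]=\ee\big[e_\tau(\zeta\tau^{N_x(t)})\big].\qedhere
\]
\end{proof}

\begin{rem}
The constant $c$ in Lemma \ref{lem:entire} depends on $t$ and $x$. The lemma therefore does not by itself extend the long time limit of \cite{DM} beyond small $\tau$.
\end{rem}

\end{document}
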